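\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\I}{\operatorname{Id}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eu}{\mathcal{E}}

\begin{document}

\title{The Onsager theorem in 2D: a short proof by averaging along trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Giri and Radu: for every $\gamma<1/3$, the incompressible Euler equations have a nonzero weak solution in $C^\gamma(\R_t\times\T^2_x)$ which vanishes outside a bounded interval of time. The iteration carries two sup-norm bounds, one on the velocity gradient and one on the Reynolds stress. On each short time window, the average of the stress along trajectories is cancelled by two consecutive shear waves. The only evolution equations to be solved are transport equations.
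\end{abstract}

\maketitle

\section{Introduction}

We study distributional solutions $(u,p)$ of the incompressible Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t u+\div(u\otimes u)+\nabla p=0,\\
\div u=0
\end{cases}
\end{equation}
on $\R_t\times\T^2_x$, with $\T^2=\R^2/\Z^2$, and refer to them as weak solutions.

Onsager \cite{On} predicted that $1/3$ is the threshold H\"older exponent for the conservation of kinetic energy. Conservation above the threshold was proved by Constantin, E and Titi \cite{CET}, following Eyink \cite{Ey}. De Lellis and Sz\'ekelyhidi \cite{DS13,DS14} produced the first continuous and H\"older continuous non-conservative solutions by adapting the iteration of Nash \cite{Na}. In three dimensions, Isett \cite{Is18} reached every exponent below $1/3$; see also \cite{BDSV,NV}. These last works rest on the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}, which occupy disjoint straight pipes pointing in different directions. The plane has no room for such pipes. The two-dimensional problem was solved by Giri and Radu \cite{GR}, and our aim is to give a simpler proof of their result.

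\begin{thm}[\textbf{Main Theorem}]\label{main}
Let $0\le\gamma<1/3$. Then \eqref{euler} has a weak solution $(u,p)$, compactly supported in time, with $u\not\equiv0$ and $u\in C^\gamma(\R_t\times\T^2_x)$.
\end{thm}

Waves with different directions can be kept apart in time instead of in space. This idea is due to Cheskidov and Luo \cite{CL22,CL23}, who compensate for the resulting mismatch with the stress by a temporal corrector. To reach the exponent $1/3$, Giri and Radu obtain the corrector from the linearized Euler equations with a rapidly oscillating force. Cutting it off in time creates a gluing error, which they reduce by finitely many repetitions of this Newton step. Each repetition brings its own family of waves. Their scheme has since been adapted to the SQG equation \cite{DGR,IL}, and Du, Li and Ye \cite{DLY} have enlarged it so as to prescribe the energy. Recently, Giardi and Sz\'ekelyhidi \cite{GS} proved an Onsager theorem for ideal MHD, and noted that their method can recover Theorem \ref{main} without a Newton iteration. That method works with deformations of the flow map, propagates higher-order transport derivatives, and solves a forced Galbrun equation.

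Our proof also separates directions in time. It is short because of three observations.
\begin{enumerate}
\item On a short time window, let the squared amplitudes of the waves be given by the \emph{average of the stress along trajectories}. Then the corrector vanishes at both ends of the window, so there is nothing to cut off or to glue. The averages are also constant along trajectories, so no bound on a material derivative of the stress is needed.
\item The linearized Euler equations need not be solved. By an algebraic identity (Lemma \ref{identity}), transporting a tensor potential of the corrector leaves an error in divergence form, which is small because the window is short.
\item That error, the quadratic error, and the error due to the change of the flow can all be fed back into the \emph{same two amplitudes}. A single finite induction (Proposition \ref{inner}) makes them as small as we need before any wave is added.
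\end{enumerate}
As a result, we propagate only $\|\nabla u\|_0$ and $\|R\|_0$, where \cite{GR} propagates several derivatives each of the velocity, the pressure, the stress and its material derivative. We use no fast temporal frequency, mollification along the flow, stationary phase lemma, nonlinear decomposition lemma, or commutator estimate for singular integrals. The analytic tools are Gr\"onwall's inequality and an elementary heat kernel bound, proved in the appendix. No result from the convex integration literature is assumed.

Several ingredients are borrowed. Besides the framework of \cite{DS13} and the temporal separation of \cite{CL22,CL23}, we use transported phases as in \cite{Is13,BDIS}. From \cite{GR} we take the principle that a small gain can be repeated finitely often within one stage, as well as the use of shear waves that are carried by the corrected velocity and written through a stream function. The choice of inductive quantities and of mollification length, and the argument for time regularity, follow \cite{BDSV}; see \cite{Tao} for an exposition of convex integration that makes use of rescaling. Absorbing errors into amplitudes by a finite iteration that loses derivatives is K\"all\'en's device for isometric embeddings \cite{Ka}. A reduction to two directions by Riesz-type operators appears in the work of Cheng, Kwon and Li on SQG \cite{CKL}.

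Section \ref{sec:prop} states the iterative proposition, deduces Theorem \ref{main} from it, and outlines one stage. The proposition is proved in Section \ref{sec:corr}, which constructs the corrector and the amplitudes, and Section \ref{sec:nash}, which adds the waves.

\section{The main iterative proposition}\label{sec:prop}

\subsection{Notation, inductive assumptions, main proposition}

We write $\|\cdot\|_0$ for the supremum, over space and time, of the Euclidean norm. The symbol $\nabla$ involves spatial derivatives only. Set
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \nabla^\perp=J\nabla=(-\partial_2,\partial_1),\qquad \curl=\nabla^\perp\cdot{}.
\]
The divergence of a matrix is taken row by row, so that $\div(fJ)=\nabla^\perp f$. For a vector field $V$, the matrices $\nabla V$ and $\nabla^\perp V$ have $j$-th rows $\nabla V_j$ and $\nabla^\perp V_j$. The operator $\Delta^{-1}$ is defined to be zero on constants. We put
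\[
\Eu(u)=\partial_tu+\div(u\otimes u),
\]
and write $F\simeq G$ if $F-G$ is, at each time, the gradient of a periodic function.

A function is \emph{piecewise smooth} if its time interval can be divided into finitely many subintervals, on each of which it is smooth in $(x,t)$ up to the endpoints. Equations between such functions are imposed away from the dividing times. An \emph{Euler--Reynolds flow} is a piecewise smooth pair $(u,R)$, consisting of a \emph{continuous} vector field $u$ and a matrix field $R$, such that
\begin{equation}\label{ER}
\Eu(u)\simeq\div R,\qquad \div u=0.
\end{equation}
The stress $R$ need not be symmetric and may jump in time. Since $u$ does not jump, \eqref{ER} also holds in the sense of distributions.

\begin{prop}\label{outer}
For every integer $N\ge1$ there is a constant $K_*(N)$ with the following property. Let $K\ge K_*(N)$ be an integer, and let $A,\delta>0$ be such that $L=A/\delta$ is an integer with $2\le L\le e^K$. Let $(u,R)$ be an Euler--Reynolds flow on $\R\times\T^2$, vanishing for $|t|>T$, with
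\begin{equation}\label{hyp}
\|\nabla u\|_0\le A,\qquad \|R\|_0\le\delta^2.
\end{equation}
Then there is an Euler--Reynolds flow $(u',R')$, vanishing for $|t|>T+1/A$, with
\begin{equation}\label{concl}
\|u'-u\|_0\le K^2\delta,\qquad \|\nabla u'\|_0\le K^{2N+7}A,\qquad \|R'\|_0\le (K^{-N}\delta)^2.
\end{equation}
\end{prop}

Throughout, $\zeta\ge0$ is a fixed smooth function of integral one, supported in the unit ball of $\R^2$, and $\zeta_h=h^{-2}\zeta(\cdot/h)$.

\subsection{Proof of the main theorem \ref{main}}

Choose $N$ and $\beta$ with $\gamma<\beta<N/(3N+7)$, and let
\[
K_q=2^q,\qquad M_q=2^{q(q-1)/2},\qquad \delta_q=M_q^{-N},\qquad A_q=M_q^{2N+7}.
\]
Then $\delta_{q+1}=K_q^{-N}\delta_q$ and $A_{q+1}=K_q^{2N+7}A_q$. The ratio $A_q/\delta_q$ is an integer whose logarithm grows quadratically in $q$. We can therefore fix $q_0\ge2$ such that $K_q\ge K_*(N)$ and $2\le A_q/\delta_q\le e^{K_q}$ for all $q\ge q_0$, and such that
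\begin{equation}\label{sums}
\sum_{q\ge q_0}K_q^2\delta_q\le\frac12,\qquad \sum_{q\ge q_0}A_q^{-1}\le1.
\end{equation}

Take a smooth $\chi:\R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$ and $|\partial_t\chi|\le2\pi$. With the integer $\kappa=\delta_{q_0}^{-2}$, set
\[
u_{q_0}=\chi(t)\sin(2\pi\kappa x_1)\begin{pmatrix}0\\1\end{pmatrix},\qquad
R_{q_0}=-\frac{\partial_t\chi(t)}{2\pi\kappa}\cos(2\pi\kappa x_1)\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
This is an Euler--Reynolds flow with $\|\nabla u_{q_0}\|_0\le2\pi\kappa\le A_{q_0}$ and $\|R_{q_0}\|_0\le\delta_{q_0}^2$. Proposition \ref{outer} now gives Euler--Reynolds flows $(u_q,R_q)$ for $q\ge q_0$, all vanishing for $|t|>2$, with
\[
\|\nabla u_q\|_0\le A_q,\qquad \|R_q\|_0\le\delta_q^2,\qquad \|u_{q+1}-u_q\|_0\le K_q^2\delta_q .
\]
By interpolation,
\[
\sup_t\|(u_{q+1}-u_q)(\cdot,t)\|_{C^\beta}\lesssim (K_q^2\delta_q)^{1-\beta}A_{q+1}^\beta\le K_q^{2N+7}M_q^{(3N+7)\beta-N}.
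\]
The exponent of $M_q$ is negative, so the right-hand side is summable. Hence $u_q$ converges uniformly to a continuous, divergence-free field $u$, which is bounded in $C^\beta_x$ uniformly in time and vanishes for $|t|>2$. It is nonzero, because $\|u_{q_0}\|_0=1$ while $\|u-u_{q_0}\|_0\le1/2$ by \eqref{sums}.

Apply $\mathbb P=\I-\nabla\Delta^{-1}\div$ to \eqref{ER} and let $q\to\infty$. We obtain $\partial_tu+\mathbb P\div(u\otimes u)=0$ in distributions. This is \eqref{euler} with $p=-\Delta^{-1}\div\div(u\otimes u)\in C_tL^2_x$, and $p$ also vanishes for $|t|>2$.

It remains to prove regularity in time. For $0<h\le1/2$, the field $F_h=\div(u\otimes u)*\zeta_h$ satisfies $\|\nabla^jF_h\|_0\lesssim h^{\beta-1-j}$ for $j=0,2$. Lemma \ref{log}, applied to $F_h(h\,\cdot)$ with $L=1/h$, gives
\[
\|\partial_t(u*\zeta_h)\|_0=\|\mathbb PF_h\|_0\lesssim h^{\beta-1}\log(1/h).
\]
Since $\|u-u*\zeta_h\|_0\lesssim h^\beta$, it follows that $|u(x,t+h)-u(x,t)|\lesssim h^\beta\log(1/h)\lesssim h^\gamma$. Thus $u\in C^\gamma(\R\times\T^2)$. \qed

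\begin{rem}
The same argument gives one solution which belongs to $C^\gamma$ for all $\gamma<1/3$ at once; in three dimensions, a quantitative result of this kind is due to Isett \cite{Is24}. Choose integers $N_q\to\infty$ with $N_1=1$ and $N_{q+1}-N_q\in\{0,1\}$, growing so slowly that $K_*(N_q)\le K_q$ for large $q$. Put $\delta_q=\prod_{1\le j<q}K_j^{-N_j}$ and $A_q=\delta_q^{-2}M_q^7$. Since $\log(A_q/\delta_q)\lesssim q^3$, the iteration runs as above, with $N=N_q$ at stage $q$. For fixed $m$ and large $q$ we have $\log_2(1/\delta_q)\ge m(q-m)(N_q-m)$, so $qN_q=o(\log(1/\delta_q))$. Also $q^2=o(\log(1/\delta_q))$, because $N_q\to\infty$. Hence $(K_q^2\delta_q)^{1-\beta}A_{q+1}^\beta=\delta_q^{1-3\beta-o(1)}$, which is summable for every $\beta<1/3$.
\end{rem}

\subsection{Heuristic outline of the iteration stage}

This subsection is not used in the proof. After rescaling and mollifying, the velocity gradient and the stress are of size one, together with all their spatial derivatives. Ideally, adding a wave of unit amplitude and frequency $\lambda$ multiplies the gradient by $\lambda$ and divides the stress by $\lambda$. After $q$ such stages the increments have size $\lambda^{-q/2}$ and gradient $\lambda^q$, which corresponds to the exponent $1/3$. We take $\lambda$ to be a large power of $K$, so any fixed power of $K$ is an affordable loss.

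Modulo pressure, the stress can be replaced by $c_1\,\xi_1\otimes\xi_1+c_2\,\xi_2\otimes\xi_2$, with two fixed vectors $\xi_i$. On a time window of length $\tau$, we switch on a wave in the direction $\xi_1$ and afterwards one in the direction $\xi_2$. Their time profiles $g_i$ have mean square one. Let $\bar c_i$ be the average of $c_i$ along trajectories over the window. Up to a constant, the $i$-th wave is made to supply $-g_i^2\bar c_i$. The mismatch $g_i^2\bar c_i-c_i$ has zero integral along every trajectory. It is therefore the material derivative of a function of relative size $\tau$ that vanishes at both ends of the window, and this function is the potential of our corrector.

The new error is smaller than the old one by a factor $\tau$, except that two singular integrals each cost a factor $\log L\le K$. With $\tau=K^{-3}$, the net gain is $K^{-1}$. We repeat this $2N+1$ times, updating the same two amplitudes, and only then add the waves. Each repetition uses up a few spatial derivatives, which is harmless since all of them are of size one.

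\section{The correction steps}\label{sec:corr}

\subsection{Preliminary: rescaling and spatial mollification}

We begin the proof of Proposition \ref{outer}. Replace $u$ and $R$ by
\[
\delta^{-1}u(x/L,t/A)\qquad\text{and}\qquad\delta^{-2}R(x/L,t/A).
\]
Because $A=\delta L$, this is an Euler--Reynolds flow on $\R\times\T_L^2$, where $\T^2_L=\R^2/(L\Z)^2$. It vanishes for $|t|>AT$ and satisfies $\|\nabla u\|_0\le1$ and $\|R\|_0\le1$. Our task is to find an Euler--Reynolds flow $(u',R')$ on $\R\times\T^2_L$, vanishing for $|t|>AT+1$, with
\begin{equation}\label{goal}
\|u'-u\|_0\le K^2,\qquad\|\nabla u'\|_0\le K^{2N+7},\qquad\|R'\|_0\le K^{-2N}.
\end{equation}

In Sections \ref{sec:corr} and \ref{sec:nash}, the constants implicit in $\lesssim$ depend only on $N$. For a piecewise smooth $f$, we write
\[
f=O(m)\qquad\text{if}\qquad\|\nabla^jf\|_0\le C_j\,m\quad\text{for \emph{every} }j\ge0,
\]
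where $C_j$ depends only on $j$ and $N$. In particular, $C_j$ does not depend on $K$, $L$, $(u,R)$, or the time window chosen below. When the notation occurs in both the hypotheses and the conclusion of a statement, the constants in the conclusion are determined by those in the hypotheses. Note that $f=O(m)$ implies $\nabla f=O(m)$, and that $O(m)O(m')=O(mm')$. Nothing is asserted about time derivatives.

\begin{lem}\label{moll}
Let $v=u*\zeta$ and $\bar R=R*\zeta+v\otimes v-(u\otimes u)*\zeta$. Then $(v,\bar R)$ is an Euler--Reynolds flow, and
\[
\|v-u\|_0\le1,\qquad\nabla v=O(1),\qquad\bar R=O(1).
\]
\end{lem}

\begin{proof}
The equation is obtained by convolving \eqref{ER} with $\zeta$. The bounds on $v-u$, on $\nabla v=(\nabla u)*\zeta$ and on $R*\zeta$ are immediate. The expression $v\otimes v-(u\otimes u)*\zeta$ does not change when a constant vector is subtracted from $u$. To bound its derivatives at $(x_0,t)$, we may thus assume that $u(x_0,t)=0$. Then $|u(\cdot,t)|\le1$ on the unit ball around $x_0$, and we let all derivatives fall on $\zeta$.
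\end{proof}

\subsection{Transport estimates}

Fix a time window
\[
I=[t_0,t_1],\qquad t_1-t_0=\tau=K^{-3}.
\]
Until Section \ref{sec:conclusion}, all functions are considered for $t\in I$ only. By a \emph{background} we mean a continuous, piecewise smooth, divergence-free field $V$ on $I\times\T_L^2$ with $V-v=O(1)$. In particular $\nabla V=O(1)$, although $V$ itself may be large. Write $D_V=\partial_t+V\cdot\nabla$. Transport equations with piecewise smooth coefficients and smooth data are solved by characteristics, and their solutions are continuous and piecewise smooth.

\begin{lem}\label{transport}
Let $V$ be a background and $t_*\in I$. Let the scalar or vector function $f$ solve
\[
D_Vf=Qf+h,\qquad f|_{t=t_*}=f_*,
\]
where $Q=O(1)$, $h=O(m/\tau)$ and $f_*=O(m)$. Then $f=O(m)$.
\end{lem}

\begin{proof}
Differentiate the equation $j$ times. Then $D_V\nabla^jf-\nabla^jh$ is a linear combination of $f,\dots,\nabla^jf$. Its coefficients are entries of $Q$, of $\nabla V$ and of their derivatives, so they are bounded. Integration along trajectories gives
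\[
\|f(\cdot,t)\|_{C^j}\le C_jm+C_j\Big|\int_{t_*}^t\|f(\cdot,s)\|_{C^j}\,ds\Big|.
\]
Since $\tau\le1$, Gr\"onwall's inequality finishes the proof.
\end{proof}

We use two linear functions and the corresponding directions $\xi_i=\nabla^\perp\ell_i$:
\[
\ell_1(x)=-x_2,\quad\xi_1=(1,0),\qquad\qquad\ell_2(x)=x_1-x_2,\quad\xi_2=(1,1).
\]
The \emph{phases} $\varphi_i$ and \emph{directions} $X_i$ of a background $V$ are defined, for $i=1,2$, by
\[
D_V\varphi_i=0,\qquad\varphi_i|_{t=t_0}=\ell_i,\qquad X_i=\nabla^\perp\varphi_i .
\]
The functions $\varphi_i-\ell_i$ and $X_i$ are periodic.

\begin{cor}\label{phases}
The directions of a background $V$ satisfy $X_i-\xi_i=O(\tau)$. If $V'$ is another background and $V'-V=O(m)$, then its directions satisfy $X_i'-X_i=O(\tau m)$.
\end{cor}

\begin{proof}
Applying $\nabla^\perp$ to $D_V\varphi_i=0$ and using $\div V=0$, we find $D_VX_i=(\nabla V)X_i$. Thus
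\[
D_V(X_i-\xi_i)=(\nabla V)(X_i-\xi_i)+(\nabla V)\xi_i,
\]
with zero data at $t_0$, and Lemma \ref{transport} gives the first claim. In particular $\nabla\varphi_i=O(1)$. Next, $\varphi_i'-\varphi_i$ vanishes at $t_0$, and $D_{V'}(\varphi_i'-\varphi_i)=-(V'-V)\cdot\nabla\varphi_i=O(m)$. Hence $\varphi_i'-\varphi_i=O(\tau m)$, which implies the second claim.
\end{proof}

\subsection{Stress decomposition and a perturbation identity}

\begin{lem}\label{decomp}
Let $E=O(m)$ be a matrix field.
\begin{enumerate}
\item[(a)] The functions $\psi=\Delta^{-1}\curl\div E$ and $r=\Delta^{-1}\div\div E$ are $O(Km)$, and
\[
\nabla^\perp\psi=\div(E-r\I).
\]
\item[(b)] There are functions $c_1,c_2=O(Km)$ such that $\div E\simeq\div\sum_ic_i\,\xi_i\otimes\xi_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $\partial_j\partial_k\Delta^{-1}$ commute with derivatives. By Lemma \ref{log} and the assumption $\log L\le K$, they send $O(m)$ to $O(Km)$. Part (a) is then the Helmholtz decomposition of the mean-zero field $\div E$.

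For (b), expand $E$ in the basis $\I$, $J$, $\xi_1\otimes\xi_1$, $\xi_2\otimes\xi_2$ of the $2\times2$ matrices. The multiple of $\I$ contributes a gradient, so it suffices to treat $E=hJ$ with $h=O(m)$. We have
\[
\curl\div(f\,\xi_i\otimes\xi_i)=P_if,\qquad P_1=-\partial_1\partial_2,\quad P_2=\partial_1^2-\partial_2^2,\qquad 4P_1^2+P_2^2=\Delta^2 .
\]
Take $c_1=4P_1\Delta^{-1}h$ and $c_2=P_2\Delta^{-1}h$. The fields $\div\sum_ic_i\,\xi_i\otimes\xi_i$ and $\div(hJ)=\nabla^\perp h$ both have mean zero and curl equal to $\Delta h$. Hence they differ by a gradient.
\end{proof}

For any function $f$ and vector field $Y$, the relations $\nabla^\perp f\cdot\nabla Y_j=-\nabla f\cdot\nabla^\perp Y_j$ and $\div\nabla^\perp Y_j=0$ give
\begin{equation}\label{jac}
\nabla^\perp f\cdot\nabla Y=-\div(f\,\nabla^\perp Y).
\end{equation}
The next identity will serve both for the correctors and for the waves.

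\begin{lem}\label{identity}
Let $V$ be divergence-free, and suppose that $y=\nabla^\perp\psi=\div(S-r\I)$ for periodic functions $\psi,r$ and a periodic matrix field $S$. Then
\[
\Eu(V+y)\simeq\Eu(V)+\div\Big(D_VS+y\otimes y-(S-r\I)(\nabla V)^T-\psi\,\nabla^\perp V\Big).
\]
\end{lem}

\begin{proof}
We have $\Eu(V+y)-\Eu(V)=D_Vy+y\cdot\nabla V+\div(y\otimes y)$. Since $\div V=0$, every function $f$ satisfies $D_V\partial_kf=\partial_kD_Vf-\sum_l\partial_l(f\,\partial_kV_l)$. Applying this to the entries of $S-r\I$ yields
\[
D_Vy=\div\big(D_VS-(S-r\I)(\nabla V)^T\big)-\nabla D_Vr .
\]
Finally, $y\cdot\nabla V=-\div(\psi\,\nabla^\perp V)$ by \eqref{jac}.
\end{proof}

\subsection{Temporal profiles and the inductive proposition}

Fix, once and for all, functions $G_1,G_2\in C_c^\infty((0,1))$ with disjoint supports and $\int G_i^2=1$. The profiles $g_i(t)=G_i((t-t_0)/\tau)$ vanish near the endpoints of $I$ and satisfy
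\begin{equation}\label{profiles}
g_1g_2=0,\qquad\int_Ig_i^2\,dt=\tau,\qquad|g_i|\lesssim1,\qquad|\partial_tg_i|\lesssim K^3 .
\end{equation}

\begin{prop}\label{inner}
For each $n\in\{0,1,\dots,2N+1\}$ there exist a background $V$ which equals $v$ at the times $t_0$ and $t_1$, continuous and piecewise smooth functions $b_1,b_2$, and a piecewise smooth matrix field $E$, such that
\begin{equation}\label{system}
\Eu(V)+\div\sum_ig_i^2\,b_i\,X_i\otimes X_i\simeq\div E,
\end{equation}
where $X_1,X_2$ are the directions of $V$, and
\begin{equation}\label{bounds}
b_i-K^2=O(K),\qquad D_Vb_i=O(1),\qquad E=O(K^{-n}).
\end{equation}
\end{prop}

\subsection{Proof of the inductive proposition}

For $n=0$, take $V=v$, $b_i=K^2$ and
\[
E=\bar R+K^2\sum_ig_i^2\,(X_i\otimes X_i-\xi_i\otimes\xi_i).
\]
Equation \eqref{system} holds because $g_i^2\,\xi_i\otimes\xi_i$ does not depend on $x$. Lemma \ref{moll} and Corollary \ref{phases} give $E=O(1)+O(K^2\tau)=O(1)$.

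Now suppose that $V$, $b_i$, $E$ have been constructed for some $n\le2N$, and put $\varepsilon=K^{-n}\le1$. We construct $V'$, $b_i'$, $E'$ for $n+1$.

\smallskip
\textit{Averaging along trajectories.} By Lemma \ref{decomp}(b),
\begin{equation}\label{ci}
\div E\simeq\div\sum_ic_i\,\xi_i\otimes\xi_i,\qquad c_i=O(K\varepsilon).
\end{equation}
Solve one transport equation forwards in time and then another backwards:
\[
\begin{cases}D_V\sigma_i=c_i,\\ \sigma_i|_{t=t_0}=0,\end{cases}
\qquad\qquad
\begin{cases}D_V\bar c_i=0,\\ \bar c_i|_{t=t_1}=\tau^{-1}\sigma_i|_{t=t_1}.\end{cases}
\]
Thus $\bar c_i$ is the average of $c_i$ over $I$ along the trajectories of $V$. By Lemma \ref{transport}, $\sigma_i=O(\tau K\varepsilon)$ and $\bar c_i=O(K\varepsilon)$. Define
\[
S=\sum_i\Big(\bar c_i\int_{t_0}^tg_i^2(s)\,ds-\sigma_i\Big)\,\xi_i\otimes\xi_i .
\]
Then $S=O(\tau K\varepsilon)=O(K^{-2}\varepsilon)$ and, in view of \eqref{profiles},
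\begin{equation}\label{S}
D_VS=\sum_i(g_i^2\,\bar c_i-c_i)\,\xi_i\otimes\xi_i,\qquad S|_{t=t_0}=S|_{t=t_1}=0 .
\end{equation}

\smallskip
\textit{The new background and amplitudes.} Lemma \ref{decomp}(a), applied to $S$, gives
\[
y=\nabla^\perp\psi=\div(S-r\I),\qquad\psi,\ r,\ y=O(\varepsilon/K).
\]
Like $S$, the field $y$ is continuous and piecewise smooth, and vanishes at $t_0$ and $t_1$. Set
\[
V'=V+y,\qquad b_i'=b_i-\bar c_i .
\]
Then $V'$ is a background which equals $v$ at $t_0$ and $t_1$, and $b_i'-K^2=O(K)$. Since $D_V\bar c_i=0$ and $\nabla b_i'=O(K)$, we also have
\[
D_{V'}b_i'=D_Vb_i+y\cdot\nabla b_i'=O(1).
\]

\smallskip
\textit{The new error.} Let $B=y\otimes y-(S-r\I)(\nabla V)^T-\psi\,\nabla^\perp V$, so that $B=O(\varepsilon/K)$. Combining Lemma \ref{identity} with \eqref{system}, \eqref{ci} and \eqref{S}, we see that the terms $c_i$ cancel:
\[
\Eu(V')+\div\sum_ig_i^2\,b_i\,X_i\otimes X_i\simeq\div\Big(B+\sum_ig_i^2\,\bar c_i\,\xi_i\otimes\xi_i\Big).
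\]
Substitute $b_i=b_i'+\bar c_i$, and let $X_i'$ be the directions of $V'$. We obtain \eqref{system} for $V'$ and $b_i'$, with
\[
E'=B+\sum_ig_i^2\,\bar c_i\,(\xi_i\otimes\xi_i-X_i\otimes X_i)+\sum_ig_i^2\,b_i'\,(X_i'\otimes X_i'-X_i\otimes X_i).
\]
By Corollary \ref{phases}, $X_i-\xi_i=O(\tau)$ and $X_i'-X_i=O(\tau\varepsilon/K)$. Therefore
\[
E'=O(\varepsilon/K)+O(K\varepsilon\cdot\tau)+O(K^2\cdot\tau\varepsilon/K)=O(K^{-n-1}).
\]
This closes the induction. The constants grow from one step to the next, but there are only $2N+1$ steps, so they depend only on $N$ and on the order of the derivative. \qed

\section{The Nash step}\label{sec:nash}

\subsection{Construction of the Nash perturbation}

Let $V$, $b_i$, $E$ be given by Proposition \ref{inner} with $n=2N+1$, and let $\varphi_i$, $X_i$ be the phases and directions of $V$. If $K_*(N)$ is large enough, then \eqref{bounds} gives $K^2/2\le b_i\le2K^2$. By the chain rule, the amplitudes $a_i=\sqrt{2b_i}=K\sqrt{2b_i/K^2}$ satisfy
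\begin{equation}\label{amp}
a_i=O(K),\qquad\|D_Va_i\|_0=\|a_i^{-1}D_Vb_i\|_0\lesssim1 .
\end{equation}
Define
\[
\lambda=2\pi K^{2N+5},\qquad\theta=\frac1\lambda\sum_ig_i\,a_i\sin(\lambda\varphi_i),\qquad w=\nabla^\perp\theta .
\]
The function $\theta$ is periodic, because $\varphi_i-\ell_i$ is periodic and $\lambda L\in2\pi\Z$. The field $w$ is divergence-free, continuous and piecewise smooth, and it vanishes near $t_0$ and $t_1$. It splits as $w=w^{(p)}+w^{(c)}$, where
\[
w^{(p)}=\sum_ig_i\,a_i\cos(\lambda\varphi_i)\,X_i,\qquad w^{(c)}=\frac1\lambda\sum_ig_i\sin(\lambda\varphi_i)\,\nabla^\perp a_i .
\]
From \eqref{profiles}, \eqref{amp}, $\nabla\varphi_i=O(1)$ and $D_V\varphi_i=0$, we read off
\begin{equation}\label{west}
\|w^{(p)}\|_0\lesssim K,\qquad\|\theta\|_0+\|w^{(c)}\|_0\lesssim\frac K\lambda,\qquad\|D_V\theta\|_0\lesssim\frac{K^4}\lambda,\qquad\|\nabla w\|_0\lesssim K\lambda .
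\end{equation}

\subsection{The new Euler--Reynolds system and its errors}

Set $u'=V+w$. Lemma \ref{identity}, with $\psi=\theta$, $S=\theta J$ and $r=0$, gives
\begin{equation}\label{new}
\Eu(u')\simeq\Eu(V)+\div\big(w^{(p)}\otimes w^{(p)}+R_{\rm lin}+R_{\rm cor}\big),
\end{equation}
where the linear error and the corrector error are
\begin{align*}
R_{\rm lin}&=(D_V\theta)J-\theta\,\big(J(\nabla V)^T+\nabla^\perp V\big),\\
R_{\rm cor}&=w^{(p)}\otimes w^{(c)}+w^{(c)}\otimes w^{(p)}+w^{(c)}\otimes w^{(c)} .
\end{align*}
By \eqref{west}, $\|R_{\rm lin}\|_0\lesssim K^4/\lambda$ and $\|R_{\rm cor}\|_0\lesssim K^2/\lambda$.

Since $g_1g_2=0$ and $a_i^2=2b_i$,
\[
w^{(p)}\otimes w^{(p)}=\sum_ig_i^2\,b_i\,X_i\otimes X_i+\sum_ig_i^2\cos(2\lambda\varphi_i)\,b_i\,X_i\otimes X_i .
\]
The first sum is exactly the one in \eqref{system}. For the second, we use $\div X_i=0$ and $X_i\cdot\nabla\varphi_i=0$ to write
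\[
\div\big(\cos(2\lambda\varphi_i)\,b_i\,X_i\otimes X_i\big)=\cos(2\lambda\varphi_i)\,X_i\cdot\nabla(b_iX_i)=\frac1{2\lambda}\nabla^\perp\big(\sin(2\lambda\varphi_i)\big)\cdot\nabla(b_iX_i).
\]
By \eqref{jac}, the second sum therefore has the same divergence as the oscillation error
\[
R_{\rm osc}=-\frac1{2\lambda}\sum_ig_i^2\sin(2\lambda\varphi_i)\,\nabla^\perp(b_iX_i),\qquad\|R_{\rm osc}\|_0\lesssim\frac{K^2}\lambda .
\]
Together, \eqref{system} and \eqref{new} show that on the window $I$
\begin{equation}\label{final}
\Eu(u')\simeq\div R',\qquad R'=E+R_{\rm lin}+R_{\rm cor}+R_{\rm osc}.
\end{equation}

\subsection{Conclusion}\label{sec:conclusion}

Carry out the construction on each of the finitely many windows $[k\tau,(k+1)\tau]$, $k\in\Z$, that meet $[-AT,AT]$. Outside these windows $u=v=0$, and there we set $u'=0$ and $R'=0$. At both endpoints of every window we have $u'=v$, so $u'$ is continuous. By \eqref{final}, $(u',R')$ is an Euler--Reynolds flow on $\R\times\T_L^2$, and it vanishes for $|t|>AT+1$. With constants independent of the window,
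\begin{align*}
\|u'-u\|_0&\le\|v-u\|_0+\|V-v\|_0+\|w\|_0\lesssim K,\\
\|\nabla u'\|_0&\lesssim1+K\lambda\lesssim K^{2N+6},\\
\|R'\|_0&\lesssim K^{-2N-1}+K^4/\lambda\lesssim K^{-2N-1}.
\end{align*}
Each bound has a factor $K$ to spare compared with \eqref{goal}, and the implicit constants depend only on $N$. Hence \eqref{goal} holds if $K_*(N)$ is large enough. Undoing the rescaling gives \eqref{concl}. This proves Proposition \ref{outer}, and with it Theorem \ref{main}. \qed

\appendix

\section{A bound for singular integral operators}

We include a proof of the following classical estimate.

\begin{lem}\label{log}
There is an absolute constant $C$ such that, for all real $L\ge2$, all $f\in C^\infty(\T_L^2)$ and $j,k\in\{1,2\}$,
\[
\|\partial_j\partial_k\Delta^{-1}f\|_0\le C\big(\|\nabla^2f\|_0+\|f\|_0\log L\big).
\]
\end{lem}

\begin{proof}
By Fourier series,
\[
\partial_j\partial_k\Delta^{-1}f=-\int_0^\infty\partial_j\partial_ke^{s\Delta}f\,ds .
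\]
Here $e^{s\Delta}$ is convolution on $\R^2$ with the heat kernel, which has integral one and whose second derivatives have $L^1$ norm at most $C/s$. We bound the integrand by $\|\nabla^2f\|_0$ for $s\le1$, and by $C\|f\|_0/s$ for $1\le s\le L^2$. For $s\ge L^2$, we use that each Fourier coefficient of $f$ has modulus at most $\|f\|_0$. This last range contributes at most
\[
\|f\|_0\sum_{\nu\in\Z^2\setminus\{0\}}\int_{L^2}^\infty\frac{4\pi^2|\nu|^2}{L^2}\,e^{-4\pi^2|\nu|^2s/L^2}\,ds=\|f\|_0\sum_{\nu\in\Z^2\setminus\{0\}}e^{-4\pi^2|\nu|^2}\le C\|f\|_0 .
\]
Adding the three contributions proves the lemma.
\end{proof}

\end{document}
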